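# Convergence to the semi-wave and the exact front position for the nonlocal Fisher–KPP free boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlocal free boundary model of Cao, Du, Li and Li and its radial version. In every dimension, and for every kernel with finite spreading speed, spreading solutions converge uniformly to the semi-wave. We compute the lag of the front with exact constants. In particular, $h(t)=ct-\kappa\log t+h_\infty+o(1)$, with an explicit $\kappa$, if and only if the kernel has a finite second moment. We also extend the model to initial data without symmetry, prove that it is well posed, and locate its front up to $O(1)$.

## 1. Introduction

### 1.1 The problem

Let $N\ge1$ and $d,\mu>0$. We assume throughout:

- **(J)** $J\ge0$ is continuous, bounded and radial on $\mathbb R^N$, with $J(0)>0$, $\int J=1$ and $\int|y|J(y)\,dy<\infty$.
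- **(f)** $f\in C^2([0,\infty))$, $f(0)=f(1)=0$, $f'(0)>0>f'(1)$, and $f(u)/u$ is nonincreasing.

The density $u$ and its range $\Omega(t)$ satisfy
$$u_t=d(J*u-u)+f(u)\ \text{ in }\Omega(t),\qquad u=0\ \text{ outside }\Omega(t).\tag{1}$$
For $N=1$, $\Omega(t)=(g(t),h(t))$ and [1, 2]
$$h'=\mu\int_g^h\!\int_h^\infty J(x-y)u(t,x)\,dy\,dx,\qquad g'=-\mu\int_g^h\!\int_{-\infty}^g J(x-y)u(t,x)\,dy\,dx.\tag{2}$$
For $N\ge2$, $u$ is radial, $\Omega(t)=B_{h(t)}$ and [5]
$$h'=\frac{\mu}{|\partial B_h|}\int_{B_h}\int_{|y|>h}J(x-y)u(t,x)\,dy\,dx.\tag{3}$$
The datum $u_0\ge 0$ is continuous and positive exactly in $\Omega(0)$.

Let $Y$ be a random vector with density $J$, and let $j$ be the density of $Y_1$. Then $j$ is even and continuous, with $j(0)>0$ [5]. For $z\ge0$ put $a(z)=\mathbb P(Y_1>z)$. Functions on $[0,\infty)$ are extended by zero, and their unmarked integrals are over $(0,\infty)$.

We use two known results.

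**(K1)** [1; 3; 5, Theorems 1.1–1.3] There is a unique global solution. The function $u$ is continuous and positive exactly in $\Omega(t)$, and $h,-g$ are increasing and $C^1$. Either $\Omega(t)$ stays bounded and $u\to0$, or the solution *spreads*: $\Omega(t)\to\mathbb R^N$ and $u\to1$ locally uniformly. It spreads if $\Omega(0)$ is large enough, or if $f'(0)\ge d$.

**(K2)** [3, Theorem 1.2; 5, Proposition 1.4] There is a unique pair $(c,\phi)$, the *semi-wave*, with $c>0$ and $\phi\in C^1([0,\infty))$ increasing, such that
$$c\phi'=d(j*\phi-\phi)+f(\phi),\qquad \phi(0)=0,\quad\phi(\infty)=1,\qquad c=\mu\int a\phi.\tag{4}$$

### 1.2 The best previous results

For spreading solutions $h(t)/t\to c$. If the first moment in (J) is infinite, then $h(t)/t\to\infty$ and no semi-wave exists [3, 5]. The finer estimates are due to Du and Ni:

- For $N=1$ and a finite second moment, $h(t)-ct=O(1)$, and $u$ is asymptotically trapped between different shifts of the semi-wave [4].
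- For $N\ge2$ and compactly supported $J$, $ct-h(t)\asymp\log t$ [5].
- For $J(y)\asymp|y|^{-N-\alpha}$, the order of magnitude of $ct-h(t)$ is estimated in [4, 6]. For example, it is $t^{2-\alpha}$ when $1<\alpha<2$.

For the related fractional model, first-order rates were recently found in [14].

For local diffusion, Du, Matsuzawa and Zhou [7, 8] proved convergence to the semi-wave and convergence of $h(t)-ct+(N-1)\hat c\log t$. Du and Ni [5, §1] point out that their nonlocal result "is not as precise yet". To my knowledge, convergence of the profile, the coefficient of the lag and convergence of the remainder were open for every kernel. One obstacle is that (1) has no smoothing effect.

### 1.3 New results

Put $\mathcal Lw=d(j*w-w)+f'(\phi)w$. Lemma 4 gives a unique nonnegative $\psi\in W^{1,1}(0,\infty)$ with
$$c\psi'+\mathcal L\psi=-d\,a.\tag{5}$$
Let $\nu=(N-1)/2$, $Q(z)=\mathbb E[Y_1\phi(z+Y_1)]\ge 0$ and $b(z)=z\,\mathbb E(Y_1-z)_+$. Define
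$$M=\frac d\mu+\int\psi\phi',\qquad A=\int(\psi Q+b\phi'),\qquad \beta=\frac{d}{cM},\qquad \kappa=\nu A\beta .$$
The numbers $M,A,\beta$ are finite and positive. With $\Theta=Y_1/|Y|$, set
$$\Lambda(R)=\mathbb E\big[\Theta_+(|Y|-2R\Theta)_+\big],\qquad G(R)=\int_0^R\Lambda,\qquad \varepsilon(R)=\mathbb E\Big[|Y|\min\Big(1,\frac{|Y|}R\Big)\Big].$$
Note that $\varepsilon(R)\to0$ as $R\to\infty$, and that $G(\infty)=\mathbb E|Y|^2/8$ by Fubini's theorem. Finally, let $\rho(t,x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega(t))$.

**Theorem 1.** *Every spreading solution satisfies the following as $t\to\infty$.*

**(a)** $\displaystyle\sup_x|u(t,x)-\phi(\rho(t,x))|+|h'(t)-c|=O(\varepsilon(t))$.

**(b)** *We have*
$$h(t)=ct-\kappa\log t-\beta G(ct)+\mathcal E(t),$$
*where $\mathcal E(t)$ has a finite limit if $\mathbb E|Y|^{3/2}<\infty$, and $\mathcal E(t)=o(G(ct))$ if $\mathbb E|Y|^2=\infty$.*

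**(c)** *$h(t)-ct+\kappa\log t$ has a finite limit if and only if $\mathbb E|Y|^2<\infty$.*

*For $N=1$ we have $\kappa=0$, and the same statements hold for $-g$.*

Every kernel satisfying (J) falls under at least one case of (b), and no regularity of its tail is needed. If the second moment is finite, the rate in (a) is $O(1/t)$.

If $J(y)\sim\lambda|y|^{-N-\alpha}$, evaluating $\Lambda$ in polar coordinates gives
$$ct-h(t)\sim\begin{cases}\big(\kappa+\tfrac18\beta\lambda|S^{N-1}|\big)\log t,&\alpha=2,\\[2mm] \dfrac{2^{1-\alpha}\beta\lambda\,(ct)^{2-\alpha}}{\alpha(\alpha-1)(2-\alpha)}\displaystyle\int_{S^{N-1}}(e\cdot e_1)_+^{2-\alpha}\,de,&1<\alpha<2.\end{cases}$$

Condition (3) makes sense only for balls. Section 7 proposes a pointwise flux law for arbitrary ranges.

**Theorem 2.** *For every nonnegative $u_0\in C_c(\mathbb R^N)\setminus\{0\}$, the problem of Section 7 has a unique global solution. Ordered data give ordered solutions. For the data of §1.1, the solution is that of (1)–(3).*

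*If $\mathbb E|Y|^{3/2}<\infty$ and $u\to1$ locally uniformly, then for some $C$ and all large $t$,*
$$B_{r(t)-C}\subset\operatorname{supp}u(t,\cdot)\subset B_{r(t)+C},\qquad r(t)=ct-\kappa\log t-\beta G(ct).$$

By comparison and (K1), $u\to1$ whenever $f'(0)\ge d$ or $u_0>0$ on a large enough ball. We do not claim a full dichotomy without symmetry.

### 1.4 Method

The key idea comes from the existence proof in [1]. At each point, $u$ solves an ODE starting at the time when the front arrives. A positive lower bound on the front speed turns closeness of fronts into closeness of these entry times.

In [1] this is used for short times. We prove a lower bound on the speed that is uniform in time. The entry-time ODE then supplies the compactness that parabolic regularity supplies in the local problem.

We combine this with barriers of Fife–McLeod type [9], squeezing in the style of X. Chen [10], and projection on an adjoint null vector, as in travelling wave stability theory [12]. A local analogue of Lemma 6 appears in [11]. The use of reachable sets for nonlocal front motion goes back to work such as [13].

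## 2. Preliminaries

Constants $C$ may depend on the solution, but not on $t,x,z,R$ or $n$. Put $m=\int a=\mathbb E(Y_1)_+$.

The function $\varepsilon(R)$ is nonincreasing and $R\varepsilon(R)$ is nondecreasing. Hence $1/R=O(\varepsilon(R))$ for $R\ge1$, and $\varepsilon(kR)\asymp\varepsilon(R)$ for fixed $k>0$.

### 2.1 Large balls

If $v$ is bounded, radial and zero outside $B_R$, then
$$\frac1{|\partial B_R|}\int_{B_R}\int_{|y|>R}J(x-y)v(x)\,dy\,dx=\mathbb E\Big[(Y_1)_+\int_0^1v(Re_1-sY)\,ds\Big].\tag{6}$$
To see this, fix a jump $y$. The points $x\in B_R$ with $|x+y|>R$ are exactly the points of $B_R$ of the form $q-sy$, with $|q|=R$, $y\cdot q>0$ and $0<s<1$. The representation is unique, and $dx=(y\cdot q/R)\,dq\,ds$. Integrating in $y$ and using rotation invariance gives (6).

Let $R$ be the radius of $\Omega(t)$, so that $R=(h-g)/2$ if $N=1$. Both (2) and (3) read
$$h'=\mu\int a_R(z)\,u(t,(h-z)e_1)\,dz.\tag{7}$$
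Here $a_R=a\mathbf 1_{[0,2R]}$ if $N=1$. If $N\ge2$,
$$a_R(z)=(1-z/R)^{N-1}\,\mathbb P\big(|(R-z)e_1+Y|>R\big)\,\mathbf 1_{[0,R]}(z).$$

**Lemma 3.** *Let $R\ge1$ and write $\varepsilon=\varepsilon(R)$.*

*(i) Let $|v|\le1$, with $v$ radial if $N\ge2$. Let $\hat v:\mathbb R\to[-1,1]$ satisfy $\hat v(z)=v((R-z)e_1)$ for $z\le R$. Then, for $0\le z\le R/2$,*
$$J*v((R-z)e_1)=\mathbb E\Big[\Big(1+\frac{\nu Y_1}{R-z}\Big)\hat v(z-Y_1)\Big]+O(\varepsilon/R)=j*\hat v(z)+O(1/R).$$

*(ii) We have $\int a_R=m-\Lambda(R)$, and*
$$\|a_R-a\|_1=O(\varepsilon),\qquad \|a_R-a-\nu b'/R\|_\infty=O(\varepsilon/R).$$
*In particular, $\Lambda=O(\varepsilon)$.*

*Proof.* Condition on $|Y|=\ell$, and write $\mathbb E_\ell$ for the conditional expectation. Put $r=R-z$.

Suppose first that $\ell\le R/4$ and $z\le R/2$, so that $\sigma=\ell/r\le1/2$. For $N=1$ the conditional form of (i) is exact. For $N\ge2$, $\Theta$ has density $p_N(\theta)\propto(1-\theta^2)^{(N-3)/2}$. Write $|re_1+Y|=r+\ell\tau$, with $\tau\in[-1,1]$. Then
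$$\Theta=\tau-\tfrac\sigma2(1-\tau^2),\qquad \frac{d\Theta}{d\tau}=1+\sigma\tau,\qquad 1-\Theta^2=(1-\tau^2)\Big(1+\sigma\tau-\tfrac{\sigma^2}4(1-\tau^2)\Big).$$
So $\tau$ has density $p_N(\tau)(1+\nu\sigma\tau+O(\sigma^2))$. This gives the conditional form of (i) with error $O(\ell^2/R^2)$.

For $\ell>R/4$, both sides are $O(\ell/R)$. Averaging over $\ell$ proves (i).

In (ii), the conditional versions of $a_R$ and $a$ lie in $[0,1]$ and vanish for $z\ge\ell$. For $z<\ell\le R/4$, the density just found shows that the conditional version of $a_R(z)$ is
$$\mathbb E_\ell\Big[\mathbf 1_{Y_1>z}\Big(1+\frac{\nu(Y_1-2z)}R\Big)\Big]+O(\ell^2/R^2).$$
For $\ell>R/4$ this holds with error $O(\ell/R)$. Since $b'(z)=\mathbb E[(Y_1-2z)\mathbf 1_{Y_1>z}]$, the uniform estimate follows.

The conditional $L^1$ distance between $a_R$ and $a$ is $O(\ell\min(1,\ell/R))$, which gives the $L^1$ estimate.

Finally, $Re_1-sY\in B_R$ exactly when $s<2R\Theta/|Y|$, for $s>0$. Thus (6) with $v=\mathbf 1_{B_R}$ gives $\int a_R=m-\Lambda(R)$. ∎

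### 2.2 The semi-wave and its adjoint

By (4), $\phi$ is Lipschitz on $\mathbb R$ and $\phi'(\infty)=0$. Also, on $[0,\infty)$,
$$c\phi''=\mathcal L\phi',\qquad c\phi'(0)=d\int j\phi=d\int a\phi'>0.\tag{8}$$
Since $\phi''\ge-C\phi'$, we have $\phi'>0$ on $[0,\infty)$.

We have $\int_{\mathbb R}|j*\phi-\phi|\le\mathbb E|Y_1|$, so integrating (4) gives $\int f(\phi)<\infty$. As $f'(1)<0$ and $\phi$ is monotone,
$$1-\phi\in L^1(0,\infty),\qquad z(1-\phi(z))\to0.\tag{9}$$

Fix $Z,\gamma>0$ and $\theta_0\in(0,1/2)$ such that
$$f'(k\phi(z))\le-\gamma\quad\text{for }z\ge Z,\ |k-1|\le\theta_0.\tag{10}$$

**Lemma 4.** *Equation (5) has a unique nonnegative solution $\psi\in W^{1,1}(0,\infty)$. For $R\ge1$,*
$$\int(\psi+|\psi'|)\min(1,z/R)\,dz=O(\varepsilon(R)).\tag{11}$$

*Proof.* Put $q=d-f'(\phi)$, $\psi_0=0$ and
$$\psi_{n+1}(z)=\frac dc\int_z^\infty \exp\Big(-\frac1c\int_z^yq\Big)(j*\psi_n+a)(y)\,dy.$$
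By (10), the exponential is at most $Ce^{-(d+\gamma)(y-z)/c}$. So $\psi_n\in W^{1,1}$, and the sequence increases. For $n\ge1$,
$$c\psi_n'+\mathcal L\psi_n=-da+d\,j*(\psi_n-\psi_{n-1})\ge-da.$$

Multiply this by $\phi'$ and integrate. By (8) we get $\psi_n(0)\le1$. Since $c\psi_n'\le q\psi_n$, the $\psi_n$ are uniformly bounded on $[0,Z]$.

Integrating the same inequality against $1$ gives $-\int f'(\phi)\psi_n\le dm$. By (10), the $\psi_n$ are therefore bounded in $L^1$. Their limit $\psi$ solves (5) and lies in $W^{1,1}$.

Any nonnegative $W^{1,1}$ solution $\tilde\psi$ is a fixed point of the iteration, so $\tilde\psi\ge\psi$. Testing (5) with $\phi'$ gives $\tilde\psi(0)=\psi(0)=1$. Since $c(\tilde\psi-\psi)'\le q(\tilde\psi-\psi)$, we get $\tilde\psi=\psi$.

Now test (5) with $\chi=\min(1,z_+/R)$. We have $|j*\chi-\chi|\le C/R$ and $\int a\chi\le\varepsilon(R)$, so $-\int f'(\phi)\psi\chi\le C\varepsilon(R)$. Together with (10) and $\int_0^Z\psi\chi\le C/R$, this bounds $\int\psi\chi$. Equation (5) then bounds $\int|\psi'|\chi$. ∎

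### 2.3 Two consequences of Gronwall's lemma

**(G)** Let $V(t,x)$ be bounded, Lipschitz in $t$, and initially nonpositive. Suppose that, for each $x$, $V_t\le C\|V_+(t,\cdot)\|_\infty$ at almost every time when $V>0$. Then $V\le0$.

**(C)** Let $y_n(t,x)$ be locally uniformly bounded, vanish for $t\le T_n(x)$, and solve $\partial_ty_n=F_n(t,x,y_n)$ for $t>T_n(x)$. Suppose that $F_n$ is uniformly Lipschitz in its last variable, and that $T_n,F_n$ converge locally uniformly to continuous limits. Then $y_n$ converges locally uniformly to the solution of the limit problem.

When applying (C), we use the following fact. If $v_n$ is uniformly bounded and uniformly Lipschitz in $t$, then its spatial convolution with a fixed $L^1$ kernel is equicontinuous in $(t,x)$.

## 3. The front does not stall

In Sections 3–6 the solution spreads, $R=R(t)\to\infty$, and $\varepsilon$ without an argument means $\varepsilon(R(t))$. We argue at the boundary point $h(t)e_1$. The other boundary points are handled by rotation, or by reflection if $N=1$.

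By (G), $u\le\bar u(t)$, where $\bar u'=f(\bar u)$ and $\bar u(0)=\max(1,\|u_0\|_\infty)$. Note that $\bar u\to1$. Consequently $|u_t|+h'\le C$, and
$$u_t\ge dJ*u-Cu\quad\text{in }\Omega(t).\tag{12}$$
Fix $r_0\in(0,1)$ with $\inf_{B_{r_0}}J>0$.

**Lemma 5.** *There are $\eta,L>0$ such that $u\ge\eta\min(\rho,L)$ for large $t$. Hence $\liminf_{t\to\infty}h'>0$. Moreover, $u(t,x)\to1$ uniformly as $\rho(t,x)\to\infty$.*

*Proof.* **Step 1: a fast front has mass near it.** Given $\delta,L>0$, we claim that there is $\delta'>0$ such that, for large $t$,
$$h'(t)\ge\delta\ \Longrightarrow\ J*u(t,(h(t)-z)e_1)\ge\delta'\quad(0\le z\le L).\tag{13}$$

By (7) and Lemma 3(ii), there is a fixed $L_1\ge L$ with $\int_0^{L_1}u(t,(h-z)e_1)\,dz\ge\delta/(2\mu)$. Using radial symmetry if $N\ge2$, the mass of $u(t,\cdot)$ in $B^*=B(h(t)e_1,L_1+1)$ is bounded below.

Since $|u_t|\le C$, the same is true of $u(t-\tau,\cdot)$ for a small fixed $\tau>0$. We also choose $\tau$ so that $h(t)-h(t-\tau)\le r_0/2$. Put $D=\Omega(t-\tau)$ and $Pv=\mathbf 1_D\,J*v$. Iterating (12) gives
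$$u(t,\cdot)\ge e^{-C\tau}\frac{(d\tau)^k}{k!}P^ku(t-\tau,\cdot).$$

Let $y\in D\cap B^*$ and $x=(h(t)-z)e_1$. Join $y$ to the point of $\overline D$ nearest to $x$ by a segment. For a fixed large $k$, divide it into $k$ pieces shorter than $r_0/3$. The ball of radius $r_0/3$ about each division point meets $D$ in a set of measure bounded below. So the kernel of $v\mapsto J*P^kv$ is bounded below at $(x,y)$. This proves (13).

**Step 2: a barrier.** Put $\sigma=f'(0)/2$ and $\zeta=\min(\rho,L)$. We claim that, for some $L,\delta>0$ and all large $t$,
$$d(J*\zeta-\zeta)+\sigma\zeta\ge\delta\quad\text{in }\Omega(t).\tag{14}$$
Take $L\ge L_0:=(1+d\,\mathbb E|Y|)/\sigma$. Where $\rho\ge L_0$, the left side is at least $1$, because $\zeta$ is $1$-Lipschitz in $x$.

Where $\rho=z\le L_0$, Lemma 3(i) shows that it equals
$$d\big(\mathbb E\min((z+Y_1)_+,L)-z\big)+\sigma z+O(L/R).$$
As $L\to\infty$, the main term converges uniformly on $[0,L_0]$ to the positive continuous function $d\,\mathbb E(z+Y_1)_-+\sigma z$. This proves (14).

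**Step 3: comparison.** Fix $t_0>0$ after which (13) and (14) hold with these $L,\delta$.

The function $J*u$ has a positive minimum on $\{0\le t\le t_0,\ x\in\overline{\Omega(t)}\}$. If $T(x)$ is the entry time of $x$, then (12) gives $u(t_0,x)\ge C^{-1}(t_0-T(x))$ in $\Omega(t_0)$. Also $\rho(t_0,x)\le C(t_0-T(x))$ there.

So for small $\eta$, the function $V=\eta\zeta-u$ is nonpositive at $t_0$. We also require $f(s)\ge\sigma s$ on $[0,\eta L]$. Where $V>0$ there are two cases.

- If $\zeta_t\le\delta$, then (14) gives $V_t\le d(J*V-V)+f(\eta\zeta)-f(u)\le C\|V_+\|_\infty$.
- If $\zeta_t>\delta$, then $\rho\le L$ and a nearest boundary point moves faster than $\delta$. By (12) and (13), $V_t\le C\eta(1+L)-d\delta'<0$ for small $\eta$.

By (G), $u\ge\eta\zeta$. The lower bound on $h'$ follows from (7).

**Step 4: the interior.** Let $\ell\ge\eta L$ be the lower limit of $u$ as $\rho\to\infty$, attained along $(t_n,x_n)$. A subsequence of $u(t_n+s,x_n)$ converges locally uniformly to a Lipschitz function $y(s)\ge\ell=y(0)$.

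Fatou's lemma gives $y'\ge d(\ell-y)+f(y)$ almost everywhere. If $\ell<1$, then $y$ is strictly increasing near $0$, a contradiction. So $\ell\ge1$. The upper bound follows from $\bar u\to1$. ∎

## 4. Convergence to the semi-wave

Call $(U,H)$ a *front* if $H\in C^1(\mathbb R)$, $U\in C(\mathbb R^2;[0,1])$, and:

- $U=0$ for $x\ge H(t)$, and $U_t=d(j*U-U)+f(U)$ for $x<H(t)$;
- $H'(t)=\mu\int a(z)U(t,H(t)-z)\,dz$;
- $U(t,H(t)-z)\ge\eta\min(z,L)$ for $z\ge0$;
- $U(t,H(t)-z)\to1$ as $z\to\infty$, uniformly in $t$.

Given $t_n\to\infty$, put
$$H_n(t)=h(t_n+t)-h(t_n),\qquad U_n(t,x)=u(t_n+t,(h(t_n)+x)e_1).$$
By Lemma 5, the $H_n$ are uniformly bi-Lipschitz on bounded intervals for large $n$. So, along a subsequence, both $H_n$ and the entry times $H_n^{-1}$ converge locally uniformly.

By (C), a further subsequence of $U_n$ converges locally uniformly. By (7) and Lemmas 3 and 5, the limit is a front. The same compactness argument applies to translates of a given front.

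**Lemma 6.** *Every front has the form $U=\phi(ct+\xi-x)$, $H=ct+\xi$, for a constant $\xi$.*

*Proof.* **Step 1: stability.** We claim that there is $K_1$ such that, for $0<\theta\le\theta_0$ and $t\ge s$,
$$U(s,\cdot)\le(1+\theta)\phi(cs+\xi-\cdot)\ \Longrightarrow\ U(t,\cdot)\le\big(1+\theta e^{-\gamma(t-s)}\big)\phi(ct+\xi+K_1\theta-\cdot).\tag{15}$$
The same holds with both inequalities reversed and $\theta$ replaced by $-\theta$.

Let $k=1\pm\theta e^{-\gamma(t-s)}$. Define $X$ by $X'=c+K(k-1)$ and $X(s)=cs+\xi$, and put $\Phi=k\phi(X-x)$. For $x<X$,
$$\Phi_t-d(j*\Phi-\Phi)-f(\Phi)=(k-1)\big[Kk\phi'+f(\phi)-(\gamma+f'(\tilde k\phi))\phi\big],$$
where $\tilde k$ lies between $1$ and $k$. The bracket is nonnegative for $X-x\ge Z$, by (10). It is nonnegative for $X-x\le Z$ once $K>c$ is large. Also,
$$X'-\mu\int a\,k\phi=(K-c)(k-1).\tag{16}$$

Take the plus sign. After an arbitrarily small increase of $\xi$, we have $H(s)<X(s)$. As long as $H\le X$, (G) gives $U\le\Phi$. At a first time with $H=X$, (16) would give $H'<X'$, which is impossible.

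This proves (15) with $K_1=K/\gamma$. The minus sign is treated in the same way.

**Step 2: trapping.** For a large $L_2$ and all $s$,
$$(1-\theta_0)\phi(H(s)-L_2-x)\le U(s,x)\le(1+\theta_0)\phi(H(s)+L_2-x).$$
By Step 1, $H(t)-ct$ is bounded on $\mathbb R$. Letting $s\to-\infty$ in (15), we obtain $U\le\phi(ct+\xi-x)$ on $\mathbb R^2$ for some $\xi$. Take the least such $\xi$, and translate so that $\xi=0$.

Choose $s_n\to-\infty$ such that $U(s_n+t,cs_n+x)$ converges to a front $U^*$, with boundary $H^*$. Then $D=\phi(ct-x)-U^*\ge0$ and $H^*\le ct$.

**Step 3: $D(0,\cdot)$ has a zero in $(-\infty,0)$.** Suppose not. If $H^*(0)=0$, then $H^*-ct$ has a maximum at $0$, whereas the flux condition gives $(H^*)'(0)<c$. So $H^*(0)<0$.

Choose $Z_1$ with $\phi\ge1/2$ and $4K_1\phi'\le1$ on $[Z_1-1,\infty)$. For a small $\delta>0$ and all large $n$,
$$U(s_n,cs_n+x)\le\phi(-\delta-x)\qquad(x\ge-Z_1).$$
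Indeed, the left side vanishes for $x\ge H^*(0)/2$, and $D(0,\cdot)$ is bounded below on the rest of this range. For $x\le-Z_1$,
$$U(s_n,cs_n+x)\le\phi(-x)\le\Big(1+\frac\delta{2K_1}\Big)\phi(-\delta-x).$$
Apply (15) and let $n\to\infty$. We get $U\le\phi(ct-\delta/2-x)$, contradicting minimality.

**Step 4: conclusion.** At a zero $x_0<0$ of $D(0,\cdot)$ we have $U^*>0$, and hence $0=D_t=d\,j*D$. Since $j(0)>0$, $D(0,\cdot)$ vanishes near $x_0$. By connectedness, $D(0,\cdot)\equiv0$.

Now use local uniform convergence and the uniform limit $1$ behind the front. For every small $\theta>0$ and all large $n$,
$$U(s_n,cs_n+x)\ge(1-\theta)\phi(-\theta-x)\quad\text{on }\mathbb R.$$
By Step 1, $U\ge\phi(ct-\theta-K_1\theta-x)$. Let $\theta\to0$. ∎

Define
$$W=u-\phi(\rho),\qquad \omega(t)=\|W(t,\cdot)\|_\infty,\qquad w(t,z)=W(t,(h(t)-z)e_1).$$
Lemma 6 shows that $w(t,\cdot)\to0$ locally uniformly. With Lemma 5 and (7), this gives
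$$\omega(t)\to0,\qquad h'(t)\to c,\qquad R(t)\sim ct.\tag{17}$$

## 5. The rate of convergence

### 5.1 Equations for the error

Apply Lemma 3(i) to $W/\omega$ and to $\phi(\rho)$, and use (4). At $x=(h-z)e_1$ with $0<z\le R/2$, we get
$$W_t=\mathcal Lw-(h'-c)\phi'-\frac{\nu d\,Q(z)}{R-z}+O\Big(\omega^2+\frac{\omega+\varepsilon}R\Big).\tag{18}$$
Where $\rho\ge R/2$, both $J*(\phi(\rho))$ and $(j*\phi)(\rho)$ equal $1+O(1/R)$, by (9). So throughout $\Omega(t)$, for almost every $t$,
$$W_t=d(J*W-W)+f'(\phi(\rho))W-(\rho_t-c)\phi'(\rho)+O(\omega^2+1/R).\tag{19}$$

Next substitute $u=W+\phi(\rho)$ in (7). For $N\ge2$, $\rho=z$ on the support of $a_R$. For $N=1$, replacing $\phi(\rho)$ by $\phi(z)$ costs at most $a(R)\|1-\phi\|_1=O(\varepsilon/R)$. By Lemma 3(ii) and (9),
$$\int a_R\phi=\int a_R-\int a_R(1-\phi)=\int a\phi-\Lambda(R)-\frac\nu R\int b'(1-\phi)+O(\varepsilon/R).$$
Also $\int b'(1-\phi)=\int b\phi'$, by (9). Therefore
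$$\frac{h'-c}\mu=\int aw-\Lambda(R)-\frac\nu R\int b\phi'+O\Big(\varepsilon\omega+\frac\varepsilon R\Big).\tag{20}$$
In particular,
$$|h'-c|+|W_t|\le C(\omega+\varepsilon).\tag{21}$$

### 5.2 A linear Liouville theorem

**Lemma 7.** *Let $v$ be bounded and continuous on $(-\infty,0]\times[0,\infty)$, with $v(t,0)=0$. Suppose that, along characteristics,*
$$(\partial_t+c\partial_z)v=\mathcal Lv-p(t)\phi',\qquad p(t)=\mu\int a\,v(t,\cdot).$$
*Then $v\equiv0$.*

*Proof.* By (5),
$$\frac{d}{dt}\int\psi v=\int(c\psi'+\mathcal L\psi)v-p\int\psi\phi'=-Mp.$$
So $\xi(t)=-M^{-1}\int\psi v$ is a bounded primitive of $p$. By (8), $V=v+\xi\phi'$ solves $(\partial_t+c\partial_z)V=\mathcal LV$. Put
$$\sigma=\sup_{t\le0,\ 0\le z\le Z}\frac{V}{\phi'},\qquad D=\sigma\phi'-V=(\sigma-\xi)\phi'-v.$$
The function $D$ is bounded, solves the same equation as $V$, and is nonnegative for $z\le Z$. Integrating along characteristics from $z=Z$ and using (10), we get $\sup D_-\le\frac d{d+\gamma}\sup D_-$. Thus $D\ge0$ everywhere. At $z=0$ this gives $\xi\le\sigma$.

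We show that $\sigma=0$. Choose $s_n\le0$ and $z_n\in[0,Z]$ with $D(s_n,z_n)\to0$.

In the variables $(t,x)=(t,ct-z)$, the function $v$ is Lipschitz in $t$. So is $p$, because $a$ is integrable and of bounded variation. By (C), a subsequence of $v(s_n+\cdot,\cdot)$ converges locally uniformly to another solution. Passing to this limit and keeping the same $\sigma$, we may assume that $D\ge0$ and $D(0,z_0)=0$ for some $z_0$.

If $z_0=0$, then $\xi(0)=\sigma$, so $0\le p(0)=-\mu\int aD(0,\cdot)$. Hence $D(0,z)=0$ for small $z$, and we may assume $z_0>0$.

At a zero $z_0>0$, the derivative of $D$ along the incoming characteristic is nonpositive and equals $d\,j*D$. So $D(0,\cdot)$ vanishes near $z_0$, and therefore everywhere.

Taking $z=0$ gives $\xi(0)=\sigma$, and hence $v(0,\cdot)=0$. The definition of $\xi$ now gives $\sigma=\xi(0)=0$.

Thus the original $V$ is nonpositive. Applying this to $-v$ gives $V\equiv0$. Taking $z=0$ gives $\xi\equiv0$, so $v\equiv0$. ∎

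### 5.3 Proof of Theorem 1(a)

By (17) and (21), it suffices to show that $\omega/\varepsilon$ is bounded. Suppose not. Choose $t_n\to\infty$ such that $\omega/\varepsilon$ attains its maximum over $[0,t_n]$ at $t_n$, and this maximum tends to infinity.

Put $\omega_n=\omega(t_n)$. Since $R\varepsilon(R)$ is nondecreasing and $R'$ is bounded, we have, locally uniformly for $t\le0$,
$$\omega(t_n+t)\le(1+o(1))\omega_n,\qquad \varepsilon(R(t_n+t))=o(\omega_n).\tag{22}$$
We may assume that $|W(t_n,\cdot)|$ is maximal at $x_n=(h(t_n)-z_n)e_1$, where $z_n=\rho(t_n,x_n)$.

Suppose that $z_n\to\infty$ along a subsequence. Put $y_n(t)=W(t_n+t,x_n)/\omega_n$ and $k=d-f'(1)>d$. By (19), (21), (22) and $\phi'(\infty)=0$,
$$|y_n'+ky_n|\le d+o(1)\quad\text{on }[-1,0].$$
Integrating gives $1\le e^{-k}+(d/k)(1-e^{-k})<1$. So $z_n$ is bounded, and we may assume $z_n\to z_\infty$.

Put $W_n(t,x)=W(t_n+t,(h(t_n)+x)e_1)/\omega_n$. By (18) and (20), locally uniformly for $t\le0$ and $x<H_n(t)$,
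$$\partial_tW_n=d(j*W_n-W_n)+f'(\phi(H_n-x))W_n-p_n\phi'(H_n-x)+o(1),$$
where $p_n(t)=\mu\int a(z)W_n(t,H_n(t)-z)\,dz$.

By (21) and (22), the $W_n$ are uniformly bounded and uniformly Lipschitz in $t$ on bounded time intervals. The same follows for $p_n$, because $a$ is integrable and of bounded variation. The entry times converge to $x/c$.

By (C), a subsequence of $W_n$ converges locally uniformly to some $W_\infty$, with $|W_\infty|\le1$. The function $v(t,z)=W_\infty(t,ct-z)$ satisfies the hypotheses of Lemma 7. But $|v(0,z_\infty)|=1$, a contradiction. ∎

## 6. The front position: proof of Theorem 1(b), (c)

Put
$$\psi_R(z)=\psi(z)(1-2z/R)_+,\qquad I(t)=\int\psi_R\,w=\int_{-\infty}^h\psi_R(h-r)W(t,re_1)\,dr.$$
By part (a), $I=O(\varepsilon)$. By (11),
$$\|\psi_R-\psi\|_{W^{1,1}}+\|\partial_R\psi_R\|_1=O(\varepsilon),\qquad \int_0^{R/2}\frac{\psi_RQ}{R-z}\,dz=\frac1R\int\psi Q+O(\varepsilon/R).$$

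Differentiate the last expression for $I$. There is no boundary term, because $W=0$ at $r=h$. Now $\omega$, $h'-c$ and $1/R$ are all $O(\varepsilon)$, so (18) gives
$$I'=\int(c\psi'+\mathcal L\psi)w-(h'-c)\int\psi\phi'-\frac{\nu d}R\int\psi Q+O(\varepsilon^2).$$
By (5), the first term is $-d\int aw$. We eliminate it using (20):
$$I'+M(h'-c)=-d\Big(\Lambda(R)+\frac{\nu A}R\Big)+O(\varepsilon^2).$$

Let $\mathcal G(R)=G(R)+\nu A\log R$. Then $\mathcal G'=O(\varepsilon)$ and $R'=c+O(\varepsilon)$. Hence
$$\frac d{dt}\Big[h-ct+\beta\,\mathcal G(R)+\frac IM\Big]=O(\varepsilon(t)^2).\tag{23}$$
Moreover $|R-ct|\le C\int_0^t\varepsilon(s)\,ds$, so
$$|\mathcal G(R)-\mathcal G(ct)|\le C\varepsilon(t)\int_0^t\varepsilon(s)\,ds\le C\int_0^t\varepsilon(s)^2\,ds.\tag{24}$$
Thus $\mathcal E(t)=O\big(\int_0^t\varepsilon(s)^2ds\big)$.

If $\int_0^\infty\varepsilon(s)^2ds<\infty$, the middle term of (24) tends to $0$ by dominated convergence. Then (23) shows that $\mathcal E$ converges.

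Since $\int_0^t\min(1,\ell/s)^2ds\le2\min(\ell,t)$, Minkowski's inequality gives
$$\Big(\int_0^t\varepsilon(s)^2ds\Big)^{1/2}\le\sqrt2\;\mathbb E\big[|Y|\min(|Y|,t)^{1/2}\big].\tag{25}$$
This is bounded if $\mathbb E|Y|^{3/2}<\infty$, which proves the first case of (b).

Now suppose $\mathbb E|Y|^2=\infty$. Then $t\varepsilon(t)=\mathbb E[|Y|\min(|Y|,t)]\to\infty$. For every $K>0$, Cauchy–Schwarz bounds the expectation in (25) by
$$K^{3/2}+\big(\mathbb E[|Y|\mathbf 1_{|Y|>K}]\;t\varepsilon(t)\big)^{1/2}.$$
So $\mathcal E(t)=o(t\varepsilon(t))$. On the other hand, $\Theta$ and $|Y|$ are independent, so
$$G(R)\ge\mathbb E\Theta_+\cdot\mathbb E\int_0^R(|Y|-2s)_+\,ds\ge\tfrac14\,\mathbb E\Theta_+\cdot R\varepsilon(R).$$
Hence $\mathcal E(t)=o(G(ct))$, which completes (b).

Part (c) follows from (b) and $G(\infty)=\mathbb E|Y|^2/8$. ∎

## 7. Initial data without symmetry

For bounded continuous $v\ge0$, define the seminorm in $p$
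$$F[v](x,p)=\mu\,\mathbb E\Big[|Y\cdot p|\int_0^1v(x-sY)\,ds\Big].$$
For a unit vector $p$, this is $\mu$ times the density of straight jumps that cross a surface element at $x$ with normal $p$. We let the front advance with this normal speed, in the sense of Huygens' principle.

A Lipschitz path $X:[0,t]\to\mathbb R^N$ is *$u$-admissible* if $X(0)\in\operatorname{supp}u_0$ and, for almost every $s$,
$$X'(s)\cdot p\le F[u(s)](X(s),p)\quad\text{for all }p.$$
Let $D_u(t)$ be the set of endpoints $X(t)$. These sets increase with $t$, because a path may stop. Let $T_u(x)=\inf\{t:x\in D_u(t)\}$ be the entry time.

A *solution* is a continuous $u\ge0$, bounded on bounded time intervals, such that
$$u(t,x)=u_0(x)+\int_{t\wedge T_u(x)}^t\big[d(J*u-u)+f(u)\big](s,x)\,ds.$$

*Proof of Theorem 2.* **Step 1: entry times for short times.** By (G), any solution satisfies $u\le M_0:=\max(1,\|u_0\|_\infty)$. Hence $|u_t|\le C_0:=dM_0+\max_{[0,M_0]}|f|$.

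Let $\mathcal X$ be the set of continuous $v:[0,\tau]\times\mathbb R^N\to[0,M_0]$ that are $C_0$-Lipschitz in $t$ and satisfy $v(0)=u_0$. It is complete in the sup norm. We will use
$$|F[v_1](x,p)-F[v_2](x,p)|\le\mu\,\mathbb E|Y|\,\|v_1-v_2\|_\infty|p|.\tag{26}$$

The function $F[u_0]$ is continuous. Since $J(0)>0$, it is positive on $\operatorname{supp}u_0\times S^{N-1}$. So there are $\delta>0$ and a neighbourhood $\mathcal N$ of $\operatorname{supp}u_0$ such that, for small $\tau$,
$$F[v(s)](x,p)\ge\delta|p|\qquad(v\in\mathcal X,\ s\le\tau,\ x\in\mathcal N).\tag{27}$$

Admissible paths have bounded speed. For small $\tau$ they stay in $\mathcal N$, even if prolonged up to time $\tau$ by a segment traversed at speed $\delta$. Such prolongations are admissible by (27). So $T_v\wedge\tau$ is Lipschitz.

Let $v,\tilde v\in\mathcal X$ and $\Delta=\|v-\tilde v\|_\infty$. Define a time change by
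$$\sigma'=1+\frac{\mu\,\mathbb E|Y|}\delta\big(\Delta+C_0(\sigma-s)\big),\qquad\sigma(0)=0.$$
Then $0\le\sigma(s)-s\le C\tau\Delta$. By (26) and (27), while $\sigma(s)\le\tau$,
$$F[v(s)]\le\sigma'(s)\,F[\tilde v(\sigma(s))]\quad\text{on }\mathcal N.$$
So if $X$ is $v$-admissible, then $X\circ\sigma^{-1}$ is $\tilde v$-admissible up to time $\tau$. Exchanging the roles of $v$ and $\tilde v$, we obtain
$$\|T_v\wedge\tau-T_{\tilde v}\wedge\tau\|_\infty\le C\tau\|v-\tilde v\|_\infty.\tag{28}$$

**Step 2: contraction.** Following [1], let $\Gamma v(\cdot,x)$ equal $u_0(x)$ until time $T_v(x)\wedge\tau$, and afterwards solve
$$y'=d(J*v-y)+f(y).$$
Then $\Gamma$ maps $\mathcal X$ into itself. By (28) and Gronwall's lemma, it is a contraction for small $\tau$. This gives local existence and uniqueness.

Increasing $u_0$ and $v$ decreases $T_v$, and so increases $\Gamma v$. Iterating from the time-independent initial data gives local comparison.

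**Step 3: continuation.** We claim that $D_u(t)=\operatorname{supp}u(t,\cdot)$.

The set $D_u(t)$ is compact by the Arzelà–Ascoli theorem, because the integrated form of admissibility passes to uniform limits. It contains $\{u(t,\cdot)>0\}$ by the definition of a solution.

Conversely, let $X$ be admissible on $[0,t]$. Take a partition $0=s_0<\dots<s_n=t$ with $|X(s_{i+1})-X(s_i)|<r_0$. Positivity of $u$ at a point persists in time, since $u_t\ge-Cu$.

Suppose that $u(s_i,\cdot)$ is positive somewhere within distance $r_0$ of $X(s_i)$, as it is for $i=0$. Then $J*u(s,X(s_i))>0$ for $s\ge s_i$. Since $T_u(X(s_i))\le s_i$, we get $u(s_{i+1},X(s_i))>0$. By induction, $u(t,X(s_{n-1}))>0$. Refining the partition proves the claim.

Admissible paths can be cut and concatenated. By the claim, the problem can therefore be restarted at any time $t$ with datum $u(t,\cdot)$.

The bounds $M_0$ and $C_0$ hold for all time. So a solution on a finite interval $[0,t^*)$ extends to $t^*$, and then beyond it. Existence, uniqueness and comparison are thus global.

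**Step 4: consistency.** Let $(u,h)$ solve (1) and (3). Take $r\ge h(t)$ and a unit vector $e$. We have $u(t,re-sY)=0$ whenever $Y\cdot e\le0$ and $s\ge0$. So (6) gives
$$F[u(t)](re,e)=\frac\mu{|\partial B_r|}\int_{B_h}\int_{|y|>r}J(x-y)u(t,x)\,dy\,dx\le h'(t),$$
with equality for $r=h(t)$. Hence admissible paths stay in $\overline{B_{h(t)}}$.

The seminorm $F[u(t)](he,\cdot)$ is invariant under $p\mapsto2(p\cdot e)e-p$. By convexity it is at least $|p\cdot e|\,h'$. So $s\mapsto h(s)e$ is admissible, and $D_u(t)=\overline{B_{h(t)}}$.

Thus $u$ is the solution defined above. For $N=1$, the same argument applies at each endpoint, using (2).

**Step 5: location.** By (K1), there is a radial datum $\underline u_0\le1/2$ whose solution $\underline u$ spreads. Since $u\to1$ locally uniformly, $u(t_0,\cdot)\ge\underline u_0$ for some $t_0$.

Choose also a radial datum $\overline u_0\ge u_0$ whose solution $\overline u$ spreads. By comparison,
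$$\underline u(t-t_0,\cdot)\le u(t,\cdot)\le\overline u(t,\cdot).$$
Apply Theorem 1(b) to both bounds, and note that $r(t)-r(t-t_0)$ is bounded. ∎
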